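# The k-core of a random graph with an arbitrary degree sequence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Janson and Luczak determined the size of the $k$-core of a random graph with given degrees under moment assumptions. They also showed that the subcritical core is empty under an exponential moment assumption. We prove the law of large numbers for the uniform simple graph with no moment, integrability or maximum degree assumption. In this generality the classical formula is false, and we find its replacement. We also replace the exponential moment assumption by a criterion for emptiness that is necessary and sufficient, apart from one critical value of a parameter.

## 1. Introduction and results

Let $d_1\ge\dots\ge d_n$ be a graphical sequence depending on $n$. Let $G$ be a uniformly random simple graph on $[n]$ with these degrees. Fix $k\ge2$, and let $\mathcal C$ be the $k$-core of $G$, its largest subgraph of minimum degree at least $k$. Write $d(A)=\sum_{v\in A}d_v$ and $M=d([n])$. "Whp" means with probability tending to 1.

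After passing to a subsequence, we may always assume that for all fixed $r\ge0$ and $j\ge1$,
$$\frac{\#\{v:d_v=r\}}n\to p_r,\qquad \frac{d_j}n\to a_j,\qquad \frac Mn\to\Lambda\in[0,\infty].\tag{1}$$
Put $\lambda=\sum rp_r$ and $a=\sum a_j$, so that $\lambda+a\le\Lambda$. If $\Lambda<\infty$, then $(p_r)$ is the law of a random variable $D$. For a random nonnegative integer $X$, let $X_q$ denote its thinning $\mathrm{Bi}(X,q)$.

### 1.1 Previous results

Pittel, Spencer and Wormald [16] found the threshold and size of the $k$-core in the Erdős–Rényi graph. For given degrees, following work of Cooper and of Fernholz and Ramachandran, Janson and Luczak [10, Theorems 2.3 and 2.4] proved the following for the configuration multigraph. Assume $0<\lambda=\Lambda<\infty$, so that the degrees are uniformly integrable. Let $\hat q$ be the largest solution in $[0,1]$ of $\mathbb E[D_q;D_q\ge k]=\lambda q^2$.

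* If $\hat q>0$ and the two sides cross at $\hat q$, the core has $n\,\mathbb P(D_{\hat q}\ge k)+o_p(n)$ vertices and $\lambda\hat q^2n/2+o_p(n)$ edges.
* If $\hat q=0$, the core has $o_p(n)$ vertices and edges. It is empty whp if also $k\ge3$ and $\sum e^{\alpha d_v}=O(n)$ for some $\alpha>0$.

For $G$ they also required $\sum d_v^2=O(n)$ and $\sum d_v^3=o(n^{3/2})$. Janson [9] makes the last condition unnecessary. The transfer method of Bollobás and Riordan [2] needs only uniform integrability, so I do not count the case $\lambda=\Lambda$ of Theorem 1 as new.

Fluctuations and the critical window are treated in [11], under exponential moments. Riordan [17] treats inhomogeneous random graphs. Dhara, Pandey and Schulman [4] give an abstract condition under which the size of a core can be read from a given local limit. Joos, Perarnau, Rautenbach and Reed [12] settled the existence of a giant *component* for essentially all degree sequences. I know of no corresponding result for the $k$-core, and of no sharp criterion for emptiness.

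### 1.2 The size of the core

Suppose $\Lambda<\infty$. For an integer $L\ge1$ and real $s>0$, consider the equations
$$d_u=\eta_u+\sum_{v\ne u,\ d_v>L}\frac{\eta_u\eta_v}{s+\eta_u\eta_v}\qquad(d_u>L).\tag{2}$$
They have a unique positive solution, which is continuous in $s$. Indeed, with $\eta_u=e^{\theta_u}$ they describe the minimum of the strictly convex, coercive function
$$\sum_{u<v}\log(s+e^{\theta_u+\theta_v})+\sum_u(e^{\theta_u}-d_u\theta_u).$$
Let $s_{n,L}$ be the largest $s>0$ such that
$$s+\sum_{d_u>L}\eta_u\le\sum_{d_v\le L}d_v,$$
or $0$ if there is none. Passing to a subsequence again, assume that $s_{n,L}/n\to\sigma_L$ for every $L$. Put $\sigma=\limsup_L\sigma_L$. We shall see that about $\sigma n/2$ edges join two vertices of small degree.

The equations (2) are a version of the maximum entropy equations, known to describe dense graphs with given degrees [1, 3] and graphs whose average degree exceeds roughly $\log n\log\log n$ [19]. Here the average degree is bounded.

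If $\sigma>0$, define a random pair $(K,R)$ as follows. It describes the numbers of large-degree and small-degree neighbours of a typical vertex.

1. Let $b$ be the largest integer $i\ge0$ with $a_1+\dots+a_i=\mathbb E\min(D,i)$.
2. Given $D$, choose a set $S\subset\{b+1,b+2,\dots\}$ with $Q:=(D-b)_+-|S|\ge0$, with probability proportional to $\frac1{Q!}\prod_{j\in S}x_j$. Here $(x_j)_{j>b}$ is the unique nonnegative summable sequence for which $\mathbb P(j\in S)=a_j$ for all $j>b$.
3. Given $D$ and $S$, let $R\sim\mathrm{Bi}\big(Q,\sigma/(\lambda-a)\big)$, and put $K=D-R$.

Propositions 8 and 9 show that this is well defined. If $d_1=o(n)$, then simply $R\sim\mathrm{Bi}(D,\sigma/\lambda)$. Set
$$h(q)=\mathbb E[R_q;\,K+R_q\ge k],\qquad h_1(q)=\mathbb P(K+R_q\ge k),$$
$$h_2(q)=\tfrac12(\Lambda+\sigma)-\lambda+\mathbb E[K+\tfrac12R_q;\,K+R_q\ge k],$$
and, with $\sup\emptyset=0$,
$$\hat q=\max\{q\in[0,1]:h(q)=\sigma q^2\},\qquad \check q=\sup\{q\in[0,1]:h(q)>\sigma q^2\}.$$

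**Theorem 1.** *Let $k\ge2$, and let the degree sequences be arbitrary.*

*(i) If $\Lambda=\infty$ or $\sigma=0$, then*
$$\frac{v(\mathcal C)}n\xrightarrow{p}1-\sum_{r<k}p_r,\qquad\frac{e(G)-e(\mathcal C)}n\xrightarrow{p}\sum_{r<k}rp_r.$$

*(ii) If $\Lambda<\infty$ and $\sigma>0$, then*
$$h_1(\check q)-o_p(1)\le \frac{v(\mathcal C)}n\le h_1(\hat q)+o_p(1),\qquad h_2(\check q)-o_p(1)\le \frac{e(\mathcal C)}n\le h_2(\hat q)+o_p(1).$$
*In particular, both ratios converge in probability if $\check q=\hat q$.*

If $0<\lambda=\Lambda<\infty$, then $\sigma=\lambda$ and $(K,R)=(0,D)$. Both cases of the theorem in [10] then have $\check q=\hat q$. When $\check q<\hat q$, no law of large numbers holds in general, since both endpoints can occur with positive probability [11, Theorem 3.5].

**Example.** Let $k=3$, and give half the vertices degree 1 and half degree 3. The core is empty whp. Now add about $2n^{1-\alpha}$ vertices of degree about $n^\alpha$.

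* If $0<\alpha<1/2$, then $\sigma=1$, $\check q=\hat q=1/3$, and $v(\mathcal C)/n\xrightarrow{p}4/27$.
* If $1/2<\alpha<1$, then $\sigma=0$ and $v(\mathcal C)/n\xrightarrow{p}1/2$.

The limits (1) agree in the two cases, so they alone do not determine the size of the core.

**Corollary 2.** *Suppose that $\Lambda=\infty$ or $\Lambda>\lambda+a_1+\dots+a_{k-1}$. Then $\mathcal C$ has linear order whp if and only if $\sum_{r<k}p_r<1$.*

### 1.3 When is the core empty?

Let $k\ge3$, and put
$$w_v=\frac{d_v}{\sqrt M},\qquad\pi_{uv}=\frac{w_uw_v}{1+w_uw_v},\qquad U=\{v>k:d_v\ge k\},$$
$$g_i(v)=w_v^{\,i}\prod_{j=1}^{k-i}\pi_{jv},\qquad \Sigma_i=\sum_{v\in U}g_i(v).$$
Empty products equal 1. Consider the condition
$$w_{k+1}\to0\quad\text{and}\quad\Sigma_0+\Sigma_1+\Sigma_2\to0.\tag{3}$$
Let $\kappa_v$ be a sum of independent Bernoulli variables with means $\pi_{1v},\dots,\pi_{kv}$. Taking the Poisson variable independent of $\kappa_v$, define
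$$\rho_n(x)=\frac1x\sum_{v\in U}w_v\,\mathbb P\big(\kappa_v+\mathrm{Po}(w_vx)\ge k-1\big),\qquad
\rho=\lim_{\varepsilon\downarrow0}\limsup_{n\to\infty}\sup_{1/\varepsilon\le x\le\varepsilon\sqrt n}\rho_n(x).$$

**Theorem 3.** *Let $k\ge3$. As in the subcritical case of [10], assume $0<\lambda=\Lambda<\infty$ and $\hat q=0$.*

*(i) If $\mathcal C$ is empty whp, then (3) holds and $\rho\le1$.*

*(ii) If (3) holds and $\rho<1$, then $\mathcal C$ is empty whp.*

*(iii) If $\rho<1$, then $\mathcal C$ is empty whp if and only if $G$ whp has no clique on $k+1$ vertices.*

Only the case in which (3) holds and $\rho=1$ is left undecided.

**Corollary 4.** *In the emptiness statement of [10], both for $G$ and for the configuration multigraph, the exponential moment condition can be replaced by*
$$\lim_{L\to\infty}\limsup_{n\to\infty}\ \sup_{t\ge L}\ \frac{t^2}n\,\#\{v:d_v\ge t\}=0.\tag{4}$$

In particular, $\sum d_v^{2+\varepsilon}=O(n)$ suffices. The condition $\sum d_v^2=O(n)$ does not, because $k+1$ vertices of degree $\lfloor\sqrt n\rfloor$ violate (3).

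Theorem 3 also allows much larger degrees. Suppose $\hat q=0$, $\mathbb P(D\ge k)>0$, and all degrees are bounded except for a fixed number $s$ of degrees $\lfloor n^\alpha\rfloor$, where $0<\alpha<1$. Then the core is empty whp exactly in the following cases.

| $s\le k-2$ | $s=k-1$ | $s=k$ | $s\ge k+1$ |
|---|---|---|---|
| all $\alpha$ | $\alpha<1-\frac1{2k-2}$ | $\alpha<1-\frac1k$ | $\alpha<\frac12$ |

Throughout, $c$ and $C$ are positive constants that may change from line to line.

## 2. Three tools

Given a multigraph and thresholds $k_v\in\mathbb Z\cup\{\infty\}$, its *core* is the largest induced subgraph in which each vertex $v$ has degree at least $k_v$. It is obtained by repeatedly deleting vertices that violate this condition.

**Lemma 5.** *Let $Z$ be a set of vertices in a graph $G$ with $k$-core $\mathcal C$. For $v\notin Z$, let $K_v$ be its number of neighbours in $Z$. For $A$ disjoint from $Z$, let $\mathcal C_A$ be the core of $G-Z-A$ with thresholds $k-K_v$. There is a set $A$ with $|A|\le k|Z|$ such that*
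$$\mathcal C_A\subset\mathcal C-Z\subset\mathcal C_\emptyset$$
*and $\mathcal C$ contains every edge between $\mathcal C_A$ and $Z$. Also, $\mathcal C$ contains all but at most $k|Z|$ edges of $G[Z]$.*

*Proof.* Run the deletion process for $\mathcal C$. Whenever a vertex of $Z$ is deleted, put its current neighbours outside $Z$ into $A$. Each deletion removes fewer than $k$ edges, which gives both numerical bounds.

While a vertex of $\mathcal C_A$ is present, none of its neighbours in $Z$ is deleted. So the first vertex of $\mathcal C_A$ to be deleted would still have degree at least $k$, which is impossible. Thus $\mathcal C_A$ and its neighbours in $Z$ survive. The second inclusion is immediate. ∎

The next lemma is the process of [10], in the cut-off line form of Kim [13]. Consider a configuration model with $N$ half-edges and thresholds $k_v$. Give the half-edges independent uniform marks in $(0,1)$. Let $Y_v(q)$ count the marks below $q$ at $v$, and put
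$$H(q)=\sum_vY_v(q)\mathbf 1\{Y_v(q)\ge k_v\}.$$

**Lemma 6.** *The pairing can be coupled with the marks, a random $\tau\in(0,1]$ and a nondecreasing process $N(q)$, so that:*

*(a) the core has vertex set $\{v:Y_v(\tau)\ge k_v\}$ and degrees $Y_v(\tau)$;*

*(b) $H(q)\le N(q)$ for $q\ge\tau$, with equality at $q=\tau$;*

*(c) $N(q)$ lies stochastically between $2\,\mathrm{Bi}(N/2,q^2)$ and $2+2\,\mathrm{Bi}(N/2,q^2)$.*

*Proof.* Call a vertex light if it has fewer than $k_v$ unpaired half-edges. Start at level 1. At each step, select an unpaired half-edge without looking at the marks, at a light vertex if possible. Pair it with the other unpaired half-edge of largest mark, and lower the level to that mark. Given the pairs and levels so far, the unpaired marks are independent and uniform below the level. So the pairing is uniform.

Let $\tau$ be the level when, for the first time, no light vertex has an unpaired half-edge. The unpaired half-edges are then those of the core. Let $N(q)$ count the unpaired half-edges after all steps ending at a level at least $q$.

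Until a half-edge is selected at $v$, the number of unpaired half-edges at $v$ equals $Y_v$ at the current level. Before level $\tau$ is reached, selections occur only at light vertices. Such a vertex has $Y_v<k_v$ from its first selection on. This gives (a) and (b).

In time $-\log q$, the process $N(q)/2$ jumps from $j$ to $j-1$ at rate $2j-1$. Comparison with the rates $2j$ and $2(j-1)$ gives (c). ∎

Now take $N$ half-edges, at most $\omega$ at each vertex, and map them to $N$ slots by a uniform bijection. The slots are partitioned into blocks of two kinds. A *star* has size at most $\Delta$ and joins its half-edges to one new vertex. A *pair* joins its two half-edges to each other. With no stars, this is the configuration model.

**Lemma 7.** *If $\omega(\Delta+\omega)=o(N)$, the resulting multigraph is simple with probability $e^{-o(N)}$.*

*Proof.* We use the local lemma for random bijections [14]. Suppose each event $E$ in a family prescribes the images of some points. Write $E'\sim E$ if distinct events $E',E$ share a point of the domain or range. If $x_E\in[0,1)$ and $\mathbb P(E)\le x_E\prod_{E'\sim E}(1-x_{E'})$ for all $E$, then no event occurs with probability at least $\prod(1-x_E)$.

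Our bad events either send two half-edges of one vertex to specified slots of one block, or send four half-edges to specified slots of two pairs so as to form a double edge. The events involving a given half-edge or slot have total probability $O(\omega(\Delta+\omega)/N)=o(1)$. Each event involves at most eight points. So we may take $x_E=2\mathbb P(E)$, and $\sum x_E=o(N)$. ∎

## 3. Proof of Theorem 1

In Sections 3.1–3.3 we assume $\Lambda<\infty$. Since $(a_j)$ is nonincreasing and summable, $ja_j\to0$. Hence there are integers $J(L)\to\infty$ with $J(L)=o(L)$ and $La_{J(L)}\to0$.

Let $\omega=\omega(n)\to\infty$ slowly, through values of $L$ along which $\sigma_L\to\sigma$, and put $J=J(\omega)$. Partition the vertices into the *hubs* $[J]$ and the sets
$$W=\{v>J:d_v>\omega\},\qquad V_0=\{v>J:d_v\le\omega\}.$$
If $\omega$ grows slowly enough, then
$$d(V_0)=\lambda n+o(n),\quad d([J])=an+o(n),\quad\omega(d_{J+1}+\omega)=o(n),\quad s_{n,\omega}=\sigma n+o(n).\tag{5}$$
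In particular, the degrees in $V_0$ are uniformly integrable. Since $M=O(n)$ and the degrees in $W$ exceed $\omega$,
$$J(|W|+J)=o(n),\qquad\sum_{u\in W}\log(d_u+2)=o(n).\tag{6}$$

### 3.1 Edges between vertices of small degree

**Proposition 8.** *We have $\sigma\le\lambda-a$ and $2e(G[V_0])/n\xrightarrow{p}\sigma$.*

*Proof.* Condition on all edges meeting $[J]$. All estimates below are uniform in this conditioning. Let $d'_v$ be the remaining degrees. By (5) and (6), $N:=d'(V_0)=(\lambda-a)n+o(n)$.

If $\sigma>0$, take $s=s_{n,\omega}$. If $\sigma=0$, take $s=\varepsilon n$ for an arbitrary fixed $\varepsilon>0$. Let $\eta$ solve (2) with $L=\omega$. A hub with $d_j>\omega$ has $\eta_j=d_j-O(|W|+J)$, and the other hubs have total degree $o(n)$. So the definition of $s_{n,\omega}$ gives
$$N-\sum_{u\in W}\eta_u\le s+o(n),\quad\text{with equality if }\sigma>0.\tag{7}$$
It follows that $\sigma\le\lambda-a$. If $\lambda=a$ we are done, so assume $\lambda>a$. From (2) we also get $d_u\le\eta_u(1+M/s)$, and hence
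$$cd_u\le\eta_u\le d_u.\tag{8}$$

*Step 1: counting.* For a graph $\Gamma$ on $W$ with $m$ edges, put $y_u=d'_u-\deg_\Gamma u$. If $G[W]=\Gamma$, then $2e(G[V_0])$ equals the even integer
$$\ell(m):=N-\sum_{u\in W} y_u=N-d'(W)+2m.$$
Suppose that $\ell=\ell(m)$ and all $y_u$ are nonnegative. Apply Lemma 7 with stars of sizes $y_u$ and with $\ell/2$ pairs. It shows that the number of ways to complete $\Gamma$ is
$$e^{o(n)}\frac{N!}{\prod_{v\in V_0}d'_v!\ \prod_{u\in W}y_u!\ \ 2^{\ell/2}(\ell/2)!}.$$
Define $\Phi_m=\sum_{e(\Gamma)=m}\prod_u1/y_u!$, where $1/y!=0$ for $y<0$.

Now let $\Gamma$ be random, with independent edges of probabilities $\eta_u\eta_v/(s+\eta_u\eta_v)$. Write $\mathrm{po}(\mu,y)=e^{-\mu}\mu^y/y!$, and put
$$z_m=\mathbb E\Big[\mathbf 1\{e(\Gamma)=m\}\prod_{u\in W}\mathrm{po}(\eta_u,y_u)\Big]\le1.$$
The probability of a given $\Gamma$ is proportional to $s^{-e(\Gamma)}\prod\eta_u^{\deg_\Gamma u}$. So $z_m$ is proportional to $s^{-m}\Phi_m$. Hence there is a number $\mathcal N$, independent of $m$, such that
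$$\mathbb P\big(e(G[W])=m\big)=\mathcal N\,e^{o(n)}\,z_m\,\mathrm{po}\big(s/2,\ell(m)/2\big).\tag{9}$$

*Step 2: there is $m_0$ with $z_{m_0}=e^{-o(n)}$ and $\ell(m_0)=N-\sum_W\eta_u+o(n)$.*

By (2), $|\mathbb Ey_u-\eta_u|\le J$. So $\mathbb Ey_u\ge0$, by (8) and $J=o(\omega)$. Markov's inequality for $\deg_\Gamma u$ gives $\mathbb P(y_u\ge0)\ge1/(d_u+1)$. These events are decreasing in $\Gamma$. By Harris's inequality and (6), they hold simultaneously with probability $e^{-o(n)}$.

The sum $\sum_u|y_u-\mathbb Ey_u|$ is a maximum over $2^{|W|}=e^{o(n)}$ choices of signs. For each choice we have a sum of independent centred variables, bounded by 2 and of total variance $O(n)$. By Bernstein's inequality, the maximum exceeds $\delta n$ with exponentially small probability, for each fixed $\delta>0$.

So, for some $\delta_n\to0$, with probability $e^{-o(n)}$ all $y_u$ are nonnegative and $\sum|y_u-\eta_u|\le\delta_nn$. On this event, Stirling's formula, (6) and (8) give
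$$-\sum_u\log\mathrm{po}(\eta_u,y_u)\le\sum_u\Big(\frac{(y_u-\eta_u)^2}{\eta_u}+C\log(d_u+2)\Big)\le C\delta_nn+o(n).$$
Only $O(n)$ values of $e(\Gamma)$ occur on this event, so one of them is a suitable $m_0$.

*Step 3: $(z_m)$ is unimodal.*

The Heilmann–Lieb theorem [8] states that, for every finite graph, the sum over matchings of $\prod_{v\text{ unmatched}}t_v$ is nonzero when all $\operatorname{Re}t_v>0$. We apply it to a gadget of Tutte's type; compare Wagner [18].

Take $d'_u$ copies of each $u\in W$, and an auxiliary vertex $(u,v)$ for each ordered pair of distinct elements of $W$. Join $(u,v)$ to $(v,u)$ and to all copies of $u$. A matching covering all auxiliary vertices determines a graph $\Gamma$, in which $uv$ is an edge when $(u,v)$ is not matched to $(v,u)$. Each $\Gamma$ arises from $\prod d'_u!/y_u!$ such matchings.

Set the variables of the copies equal to $t$, and let the auxiliary variables tend to 0. Since $\Phi_0>0$, Hurwitz's theorem shows that $\sum_m\Phi_mt^{d'(W)-2m}\ne0$ for $\operatorname{Re}t>0$. So $\sum\Phi_mx^m$ has only negative real zeros. By Newton's inequalities, $s^{-m}\Phi_m$ is unimodal.

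*Step 4: conclusion.* If $\sigma>0$, then $\ell(m_0)=s+o(n)$ by (7), and $z_m\le e^{o(n)}z_{m_0}$ for all $m$. Comparing (9) at $m$ and at $m_0$ gives
$$\mathbb P\big(e(G[W])=m\big)\le e^{o(n)}\,\mathrm{po}\big(s/2,\ell(m)/2\big).\tag{10}$$
Poisson tail bounds finish this case.

If $\sigma=0$, then by (7) we can choose $m_1\ge m_0$ with $\ell(m_1)=s+o(n)$. For $m\ge m_1$, unimodality gives $z_{m_1}\ge\min(z_{m_0},z_m)\ge e^{-o(n)}z_m$. So (10) holds for all $m\ge m_1$. Hence $2e(G[V_0])\le2\varepsilon n$ whp. ∎

### 3.2 The neighbours of a typical vertex

For $v\in V_0$, let $R_v$ be its degree in $G[V_0]$, and let $K_v=d_v-R_v$.

**Proposition 9.** *If $\sigma>0$, then $(K,R)$ is well defined, and the empirical law of $(K_v,R_v)_{v\in V_0}$ converges in probability to the law of $(K,R)$.*

*Proof.* The integer $b$ is finite because $\mathbb E\min(D,i)\to\lambda>a$.

The *type* of $v\in V_0$ is the triple $\alpha=(I,t,r)$, where $I$ is its set of hub neighbours, and $t$ and $r$ count its neighbours in $W$ and $V_0$. Let $n\mu_n(\alpha)$ be the number of vertices of type $\alpha$. Let $\mu$ be a subsequential limit in distribution of $\mu_n$ in the compact space $[0,1]^{\{\text{types}\}}$.

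At most $n\sum_{j>i}a_j+o(n)$ vertices have a hub neighbour $j>i$, and the degrees in $V_0$ are uniformly integrable. So, deterministically, finitely many types carry all but an arbitrarily small proportion of the vertices and degrees in $V_0$. Hence $\mu$ is almost surely a probability law, under which $|I|+t+r$ has law $(p_r)$ and
$$\mu(j\in I)=a_j,\qquad\mathbb E_\mu r=\sigma,\qquad\mathbb E_\mu t=a_0:=\lambda-a-\sigma.$$

*A balance equation.* Fix $j\ge0$. Call $\alpha=(I,t,r)$ admissible if $r\ge1$ and $j\notin I$. For $j\ge1$, put $\alpha^j=(I\cup\{j\},t,r-1)$ and $m_j(\alpha)=1$. For $j=0$, put $\alpha^0=(I,t+1,r-1)$ and $m_0(\alpha)=t+1$.

Fix admissible types $\alpha,\beta$, and consider the following switching. Choose $u$ of type $\alpha^j$ and a neighbour $z$ of $u$, where $z=j$ if $j\ge1$ and $z\in W$ if $j=0$. Choose $v$ of type $\beta$ and a neighbour $y\in V_0$ of $v$. Replace $uz,vy$ by $uy,vz$.

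We discard choices with a repeated vertex or with $uy$ or $vz$ already present. There are $O(n(\omega+d_{J+1}))=o(n^2)$ of these. So the number of switchings is $n^2f_{\alpha\beta}(\mu_n)+o(n^2)$, where
$$f_{\alpha\beta}(\mu)=m_j(\alpha)\mu(\alpha^j)\,r(\beta)\mu(\beta).$$
The inverse is the same switching with $\alpha$ and $\beta$ exchanged. A switching changes $f:=f_{\alpha\beta}-f_{\beta\alpha}$, evaluated at $\mu_n$, by $O(1/n)$. Counting switchings in both directions with weight $f(\mu_n)$ gives
$$\mathbb E[f_{\alpha\beta}(\mu_n)f(\mu_n)]=\mathbb E[f_{\beta\alpha}(\mu_n)f(\mu_n)]+o(1).$$
Thus $\mathbb Ef(\mu)^2=0$. Fix a realization of $\mu$ for which all these countably many $f$ vanish. Summing over $\beta$ yields
$$c_j\,m_j(\alpha)\mu(\alpha^j)=a_j\,r(\alpha)\mu(\alpha),\qquad\text{where } c_j:=\mathbb E_\mu[r;\,j\notin I].\tag{11}$$

*Solving the equation.* We have $c_0=\sigma$ and $c_j\to\sigma$. So $I_0=\{j:c_j=0\}$ is a finite set of positive integers. We claim that $I_0=[b]$.

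Every type of positive mass with $r\ge1$ has $I\supset I_0$. A type of positive mass with $t\ge1$ or $I\not\subset I_0$ equals $\alpha^j$ for some $j\notin I_0$. Then $\mu(\alpha)>0$ by (11), so again $I\supset I_0$. Therefore, $\mu$-almost surely, $|I\cap I_0|$ is the minimum of $|I_0|$ and the degree. With $i=|I_0|$,
$$\mathbb E\min(D,i)=\sum_{j\in I_0}a_j\le\sum_{j=1}^i a_j=\mathbb E_\mu|I\cap[i]|\le\mathbb E\min(D,i).$$
Hence $i\le b$. Conversely, the definition of $b$ forces $|I\cap[b]|$ to be the minimum of $b$ and the degree. So $r\ge1$ implies $[b]\subset I$, and thus $[b]\subset I_0$. This proves the claim.

It follows that types of positive mass and degree at most $b$ have $t=r=0$. For degree $d>b$ they have $I=[b]\cup S$ with $S\subset\{b+1,\dots\}$. Iterating (11) from $([b],0,d-b)$ shows that, for fixed $d$,
$$\mu([b]\cup S,t,r)\ \propto\ \frac{(a_0/\sigma)^t}{t!\,r!}\prod_{j\in S}\frac{a_j}{c_j}.$$
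This is the construction of Section 1.2, with $Q=t+r$ and the summable sequence $x_j=\sigma a_j/((\lambda-a)c_j)$. In particular, a sequence $(x_j)$ as required exists.

*Uniqueness.* Any such sequence satisfies $a_j=x_j\,\mathbb E[Q;j\notin S]$. This expectation is positive and tends to $\mathbb EQ=\lambda-a>0$. So two solutions $x,x'$ vanish at the same indices, and $\theta_j=\log(x_j/x'_j)$ is bounded on the other indices.

The sum of the two relative entropies between the corresponding laws of $(D,S)$ is therefore
$$\sum_j\theta_j\big(\mathbb P_x(j\in S)-\mathbb P_{x'}(j\in S)\big)=0.$$
Here the normalizing constants cancel for each value of $D$, and all sums converge absolutely. So the laws agree, and $x=x'$.

Thus every subsequential limit $\mu$ almost surely gives the same law of $(K,R)$. ∎

### 3.3 Proof of Theorem 1(ii)

Let $Z=[J]\cup W$, so that $|Z|=o(n)$. Condition on all edges meeting $Z$. By Proposition 9, we may assume that the empirical law of $(K_v,R_v)$ converges to that of $(K,R)$.

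The graph $G[V_0]$ is now uniform with degrees $R_v\le\omega$. By Lemma 7, it suffices to work in the configuration model and obtain failure probabilities $O(e^{-cn})$. Use Lemma 6 with thresholds $k_v=k-K_v$, and put
$$H_1(q)=\sum_v\mathbf 1\{Y_v(q)\ge k_v\},\qquad H_2(q)=e(G[Z])+\sum_v\big(K_v+\tfrac12Y_v(q)\big)\mathbf 1\{Y_v(q)\ge k_v\}.$$
Note that $e(G[Z])=M/2-d(V_0)+e(G[V_0])$. By uniform integrability, for fixed $q$ the means of
$$H(q)/n,\quad H_1(q)/n,\quad H_2(q)/n,\quad N(q)/n$$
tend to $h(q)$, $h_1(q)$, $h_2(q)$ and $\sigma q^2$. These limits are continuous in $q$. Changing one mark changes each of $H,H_1,H_2$ by at most $k$. By the bounded differences inequality and Lemma 6(c), all four ratios are exponentially concentrated.

*Upper bounds.* If $\hat q=1$, use $\tau\le1$. Otherwise fix $q\in(\hat q,1)$. Since $h(1)\le\sigma$, we have $h(t)<\sigma t^2$ on $[q,1]$. Choose a grid $q=q_0<\dots<q_l=1$ with $h(q_{i+1})<\sigma q_i^2$. With probability $1-O(e^{-cn})$, we have $H(q_{i+1})<N(q_i)$ for all $i$. This forces $\tau<q$. Lemmas 5 and 6(a) then give $v(\mathcal C)\le H_1(q)$ and $e(\mathcal C)\le H_2(q)$. Let $q\downarrow\hat q$.

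*Lower bounds.* Fix $\varepsilon>0$. Take $q=0$, or any $q$ with $h(q)>\sigma q^2$. For a fixed $A\subset V_0$ with $|A|\le\delta n$, change the thresholds on $A$ to $\infty$. This changes $H,H_1,H_2$ by at most $|A|+d(A)$, which is an arbitrarily small multiple of $n$ when $\delta$ is small.

So, with probability $1-O(e^{-cn})$, the modified process has $\tau\ge q$, by Lemma 6(b), and satisfies
$$H_i(\tau)\ge(h_i(q)-\varepsilon)n\qquad(i=1,2).$$
Here $c$ does not depend on $A$ or on the small constant $\delta$. By Lemma 6(a), the displayed inequalities are statements about $\mathcal C_A$ alone. For small $\delta$, a union bound makes them hold for all such $A$ at once. Lemma 5 now gives the lower bounds, on letting $q$ approach $\check q$ and $\varepsilon\to0$. ∎

### 3.4 Proofs of Theorem 1(i) and Corollary 2

Fix $L\ge k$. Let $X$ count the edges both of whose ends have degree at most $L$. We claim that $X=o_p(n)$. If $\Lambda<\infty$, this follows from Proposition 8.

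If $\Lambda=\infty$, choose an oriented edge $uv$ counted by $X$. Choose an oriented edge $xy$ with $d_x,d_y>L$ and $ux,vy\notin G$. There are at least $M-4Ln$ choices of $xy$. Replace $uv,xy$ by $ux,vy$. Each graph is produced in at most $(Ln)^2$ ways, so $2(M-4Ln)\,\mathbb EX\le(Ln)^2$. This proves the claim.

Now run the deletion process. It removes at most $kn$ edges, so at most $2kn/L$ deleted vertices have original degree above $L$. A deleted vertex of original degree in $[k,L]$ has a neighbour that was deleted earlier. So there are at most $2X+2k^2n/L$ such vertices.

Since $L$ is arbitrary, only $o_p(n)$ vertices of degree at least $k$ are deleted, and their deletions remove $o_p(n)$ edges. The number of edges meeting a vertex of degree below $k$ is $n\sum_{r<k}rp_r+o_p(n)$. This proves Theorem 1(i). ∎

In Corollary 2, necessity is clear, and Theorem 1(i) leaves only the case $\Lambda<\infty$, $\sigma>0$. Then either $a_k>0$ or $d(W)\ge cn$. In the first case, $x_j>0$ for $b<j\le k$. In the second, (7) and (8) give $\sigma<\lambda-a$. Either way, $\mathbb P(D\ge k)>0$ implies $h_1(\check q)\ge\mathbb P(K\ge k)>0$. ∎

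## 4. Proof of Theorem 3

Now $k\ge3$ and $0<\lambda=\Lambda<\infty$. So $d_1=o(n)$, and every set of $o(n)$ vertices has total degree $o(n)$. In particular, every closed neighbourhood has total degree $o(n)$. Write $w(A)=\sum_{v\in A}w_v$.

### 4.1 Conditional edge probabilities

The following is a variant of an estimate of Gao and Ohapkin [6], proved by McKay's switching method. It allows many prescribed non-edges, provided they lie in a set of small total degree.

**Lemma 10.** *Let $d(B)/M$ be at most a sufficiently small constant. Condition on the presence of a set $F$ of at most $M/4$ edges, and on the absence of some pairs inside $B$. Put $d'_v=d_v-\deg_Fv$ and $M'=M-2|F|$. Uniformly over all other pairs $uv$, the conditional odds satisfy*
$$\frac{\mathbb P(uv\in G\mid\cdot)}{\mathbb P(uv\notin G\mid\cdot)}=\big(1+O(d(B)/M)+o(1)\big)\frac{d'_ud'_v}{M'}.$$
*In particular, $\mathbb P(uv\in G\mid\cdot)\le3\pi_{uv}$ for large $n$.*

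*Proof.* Among graphs satisfying the conditioning, count the switchings that replace $uv,xz,yz'$ by $ux,vy,zz'$. The six vertices must be distinct, except that $x=y$ is allowed.

A graph containing $uv$ admits at most $M'^2$ switchings. It admits at least $(M'-2d(B)-o(n))^2$. Indeed, choose the oriented edges $xz,yz'\notin F$ in turn, avoiding $B$ and the closed neighbourhoods of all vertices already chosen, including $u$ and $v$.

A graph not containing $uv$ admits at most $d'_ud'_vM'$ inverse switchings. It admits at least $d'_ud'_v(M'-2d(B)-o(n))$. Indeed, choose any edges $ux,vy\notin F$, and then an oriented edge $zz'\notin F$ avoiding $B$ and the closed neighbourhoods of $u,v,x,y$.

Double counting gives the result. ∎

Taking $B=\emptyset$ and adding edges one at a time, we obtain
$$\mathbb P(\Gamma\subset G)\le\prod_{uv\in\Gamma}3\pi_{uv}\qquad\text{if } e(\Gamma)\le M/4,\tag{12}$$
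$$\mathbb P(\Gamma\subset G)\ge c\prod_{uv\in\Gamma}\pi_{uv}\qquad\text{if } e(\Gamma)=O(1)\text{ and }\deg_\Gamma v\le d_v\text{ for all }v.\tag{13}$$

### 4.2 Cores at all scales in a Poisson model

Take finitely many weights $\nu_v>0$. Independently, place $\mathrm{Po}(\nu_u\nu_v)$ edges between distinct vertices $u,v$, and $\mathrm{Po}(\nu_v^2/2)$ loops at $v$. Use thresholds $k-\kappa'_v$, where the $\kappa'_v$ are nonnegative random integers, independent of each other and of the multigraph. Put
$$\varrho(x)=\frac1x\sum_v\nu_v\,\mathbb P\big(\kappa'_v+\mathrm{Po}(\nu_vx)\ge k-1\big).$$

**Lemma 11.** *The following hold with $c,C$ depending only on $k$ and $\varepsilon>0$.*

*(a) If $\varrho(x)\le1-\varepsilon$ for all $x\ge x_0$, and $m\ge2x_0^2$, then the core has at least $m$ edges with probability at most $Ce^{-cm}$.*

*(b) If $\varrho(x)\ge1+\varepsilon$, then the core is empty with probability at most $Ce^{-cx^2}$.*

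*Proof.* Let $Y\sim\mathrm{Po}(\mu)$ be independent of $\kappa'_v$, and let $X=Y\mathbf 1\{Y+\kappa'_v\ge k\}$. Then $\mathbb EX=\mu\,\mathbb P(Y+\kappa'_v\ge k-1)$. We claim that
$$\log\mathbb Ee^{t(X-\mathbb EX)}\le Ct^2\,\mathbb EX\qquad(|t|\le1).\tag{14}$$
If $\mu\le1$, condition on $\kappa'_v$ and put $j=\max(1,k-\kappa'_v)$. The conditional means of $X$ and $X^2e^X$ both have order $\mu^j$. So (14) follows from $e^{tX}\le1+tX+t^2X^2e^X$. If $\mu>1$, then $\mathbb EX\ge c\mu$ and $0\le Y-X\le k$. So (14) follows from Cauchy–Schwarz, the Poisson moment generating function and Hoeffding's lemma.

Let $\Omega=\sum\nu_v$. The multigraph has $N\sim2\,\mathrm{Po}(\Omega^2/2)$ half-edges. They are placed independently at vertices with probabilities $\nu_v/\Omega$, and paired uniformly. So Lemma 6 applies.

Fix a small $\delta=\delta(\varepsilon)$. Take the marked half-edges from an infinite i.i.d. sequence, and compare $N$ with independent $\mathrm{Po}((1\pm\delta)\Omega^2)$ variables. Outside an event of probability $Ce^{-c\Omega^2}$, we get $H_-\le H\le H_+$, where $H_\pm(q)$ is built from independent counts $Y_v\sim\mathrm{Po}((1\pm\delta)\Omega q\nu_v)$.

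With $y=(1\pm\delta)\Omega q$, we have $\mathbb EH_\pm(q)=y^2\varrho(y)$, and (14) gives Chernoff bounds for $H_\pm(q)$. By Lemma 6(c),
$$\mathbb P\big(|N(q)-\Omega^2q^2|>\delta\Omega^2q^2\big)\le Ce^{-c\Omega^2q^2}.$$

(a) If $m\ge\Omega^2$, bound the total number of edges. Otherwise put $q_i=(1+\delta)^{-i}$, and let $l$ be the first index with $\Omega^2q_l^2\le m$. Then $\Omega^2q_l^2\ge m/2\ge x_0^2$. Outside an event of probability $\sum_{i\le l}Ce^{-c\Omega^2q_i^2}\le Ce^{-cm}$, we have for all $i\le l$
$$H(q_i)\le(1-\varepsilon/2)\Omega^2q_i^2,\qquad|N(q_i)-\Omega^2q_i^2|\le\delta\Omega^2q_i^2.$$
Then $H(q_i)<N(q_{i+1})$ for $i<l$, so $\tau\le q_l$. The core has $N(\tau)/2<m$ edges.

(b) Since $\varrho(x)\le\Omega/x$, the number $q=x/((1-\delta)\Omega)$ is at most 1. Outside an event of probability $Ce^{-cx^2}$,
$$H(q)\ge(1+\varepsilon/2)x^2>N(q)>0.$$
Then $\tau>q$, and so $N(\tau)>0$. ∎

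### 4.3 A tail bound, and cliques

If $G$ whp has no $(k+1)$-clique, then (13), applied to the clique on $[k+1]$, gives $w_{k+1}\to0$.

**Lemma 12.** *Suppose $w_{k+1}\to0$, and either $\rho<\infty$ or $\mathcal C$ is empty whp. Then there is a constant $C_0$ such that, for large $n$ and all $x>0$,*
$$\sum_{v\in U,\ w_v\ge1/x}w_v\le C_0x,\qquad\sum_{v\in U,\ w_v<1/x}w_v^3\le\frac{4C_0}x.\tag{15}$$
*If moreover $G$ whp has no $(k+1)$-clique, then (3) holds.*

*Proof.* The second bound follows from the first by dyadic summation. For the first, let $B=\{v\in U:w_v\ge1/x\}$.

Suppose $\rho<\infty$, and fix a small $\varepsilon$. For $x\le1/\varepsilon$, the set $B$ is empty. For $x\ge\varepsilon\sqrt n$, we have $w(B)\le\sqrt M=O(x)$. In between, use $\rho_n(x)\ge c\,w(B)/x$.

Suppose instead that $\mathcal C$ is empty whp, but $w(B)/x\to\infty$ along a subsequence, for some $x=x(n)$. Then $x\ge1/w_{k+1}\to\infty$, and $|B|\le xw(B)=o(w(B)^2)$. By (12) and (13), $e(G[B])$ has mean at least $cw(B)^2$ and second moment at most $Cw(B)^4$. By the Paley–Zygmund inequality, $e(G[B])\ge k|B|$ with probability bounded away from 0. Such a graph has a nonempty $k$-core, a contradiction.

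We turn to (3). By (15), $\Sigma_3\le\sum_Uw_v^3=O(w_{k+1})\to0$. We argue by downward induction on $i\in\{2,1,0\}$. Suppose $\Sigma_{i+1}\to0$, but $\Sigma_i\ge c$ along a subsequence. Since $\Sigma_i\le w_{k-i}\Sigma_{i+1}$, we have $w_{k-i}\to\infty$ there.

Let $X$ count the $(i+1)$-sets $T\subset U$ for which $T\cup[k-i]$ is a clique. By (13) and (12),
$$\mathbb EX\ge c\sum_T\prod_{v\in T}g_i(v)\ge c\,\Sigma_i^{\,i+1},\qquad
\mathbb EX^2\le C\sum_{T,T'}\prod_{v\in T\cup T'}g_i(v)\le C\,\Sigma_i^{\,2i+2}.$$
The first estimate uses $\max_Ug_i\to0$ when $i\ge1$. The second uses $w_v\le1$ on $U$ and $\Sigma_i\ge c$. So $\mathbb P(X>0)\ge c$, a contradiction. ∎

Thus (3) is necessary in Theorem 3(i), and part (iii) follows from part (ii).

### 4.4 Proof of Theorem 3(ii)

Assume (3) and $\rho<1$, so that (15) holds. Call $S\subset U$ a *witness of size $m$* if $G[S]$ has $m\ge1$ edges and no isolated vertex, and every vertex of $S$ has at least $k$ neighbours in $S\cup[k]$.

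By (12) and $\Sigma_0\to0$, whp no vertex of $U$ is adjacent to all of $[k]$. In that case, if $\mathcal C$ is nonempty, its vertices outside $[k]$ form a witness. By Theorem 1, $e(\mathcal C)=o_p(n)$. So it suffices to exclude witnesses of size at most $\zeta n$, for some constant $\zeta>0$.

*Step 1: a thinned copy of $G$ is subcritical.* Choose $\varepsilon\in(0,1/2)$ such that, for large $n$, $\rho_n\le1-2\varepsilon$ on $[1/\varepsilon,\varepsilon\sqrt n]$. Let $\delta$ be small in terms of $\varepsilon,k,\lambda$. Put $B=[k]\cup\{v:d_v>L\}$, and reveal the pairs inside $B$ one at a time. If the constant $L$ is large enough, then $d(B)\le\delta n$, and by Lemma 10 each pair $uv$ has conditional probability at most $(1+\delta)\pi_{uv}$ of being an edge.

Next give each remaining edge of $G$ an independent rate-one exponential clock, and reveal it when its clock rings. Stop at time $\delta^2/6$, and let $G'$ be the graph of all revealed edges. Thus $G'$ contains $G[B]$, and contains each other edge of $G$ independently with probability $\gamma=1-e^{-\delta^2/6}$.

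Given the history, $G$ is uniform among the graphs that have the given $G[B]$ and contain the revealed edges, because all these graphs have equally many unrevealed edges. By Lemma 10, the pair $uv$ is therefore revealed at rate at most $3\pi_{uv}$, as long as at most $M/4$ edges have been revealed. This proviso fails with probability $O(e^{-cn})$.

Outside that event, $G'$ can be coupled to lie in a graph with independent edges. The edge probabilities are $\min\{1,(1+\delta)\pi_{uv}\}$ inside $B$ and $\delta^2\pi_{uv}/2$ elsewhere. Since $\max_Uw_v\to0$, the restriction of this graph to $U$ is dominated by the Poisson model with
$$\nu_v=(1+\delta)w_v\quad(v\in U\cap B),\qquad\nu_v=\delta w_v\quad(v\in U\setminus B).$$
Let $\kappa'_v$ count the neighbours of $v$ in $[k]$ in the dominating graph.

Multiplying each of $k$ Bernoulli means by at most $1+\delta$ multiplies the probability of an increasing event by at most $(1+\delta)^k$. So
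$$\varrho(x)\le(1+\delta)^{k+2}\rho_n((1+\delta)x)\le1-\varepsilon\qquad(1/\varepsilon\le x\le\varepsilon\sqrt n/2).$$
For larger $x$, we have $\varrho(x)\le\sum\nu_v/x=O(\delta/\varepsilon)\le1/2$. Thus Lemma 11(a) applies.

Suppose $G$ has a witness $S$ of size $m\le n$ with at most $\theta m$ vertices outside $B$. Given $G$, all edges of $G[S\cup[k]]$ lie in $G'$ with probability at least $\gamma^{L\theta m}$. If they do, and the coupling holds, the core of the Poisson model has at least $m$ edges. So, for a sufficiently small constant $\theta>0$ and $m\ge2/\varepsilon^2$,
$$\mathbb P(\text{such a witness exists})\le\gamma^{-L\theta m}\,Ce^{-cm}\le Ce^{-cm/2}.\tag{16}$$

*Step 2: the remaining witnesses.* We use a first moment argument in the spirit of Łuczak [15] and [10, Lemma 5.1]. Let $m\le\zeta n$ and $x=\sqrt{2m}$. The number of graphs on $S$ with degrees $i_v\ge1$ summing to $2m$ is at most
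$$\frac{(2m-1)!!}{\prod i_v!}\le\prod_{v\in S}\frac{x^{i_v}}{i_v!}.$$
In a witness, each $v$ also has at least $(k-i_v)_+$ neighbours in $[k]$, and $|S|\le2m$. By (12), for small $\zeta$ the expected number of witnesses of size $m$ is at most
$$C_1^m\sum_{S,(i_v)}\ \prod_{v\in S}g_{i_v}(v)\frac{x^{i_v}}{i_v!},\tag{17}$$
where $C_1$ depends only on $k$. For fixed $m$ this tends to 0, because $\Sigma_i\to0$ for every $i\ge1$.

Let $\Theta\ge1$ be a constant. Put $\Theta_v=\Theta$ for $v\notin B$ and $\Theta_v=1$ for $v\in B$. The terms of (17) with $|S\setminus B|\ge\theta m$ contribute at most
$$C_1^m\Theta^{-\theta m}\prod_{v\in U}\Big(1+\Theta_v\sum_{i\ge1}g_i(v)\frac{x^i}{i!}\Big).$$
For small $\zeta$, all vertices with $w_vx\ge1$ lie in $B$. Their factors are at most $e^{w_vx}$, so their product is at most $e^{C_0x^2}$ by (15). The logarithm of the product of the other factors is at most
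$$\Theta(\Sigma_1x+\Sigma_2x^2)+4C_0x^2+\Theta x^3\frac{nL^3}{M^{3/2}}\le(4C_0+1)x^2,$$
provided $\zeta$ is small in terms of $\Theta$ and $L$, and $n$ is large.

So these terms contribute at most $C_2^m\Theta^{-\theta m}$, where $C_2$ does not depend on $\Theta$. Choose $\Theta=(2C_2)^{1/\theta}$, and then choose $\zeta$. The contribution is then at most $2^{-m}$.

Together with (16), this bounds the probability of a witness of size $m\le\zeta n$ by $Ce^{-cm}$, uniformly in large $n$. The same probability tends to 0 for each fixed $m$. Dominated convergence completes the proof. ∎

### 4.5 End of the proof of Theorem 3(i)

Suppose that $\mathcal C$ is empty whp, so that (3) and (15) hold, and suppose that $\rho>1$. Then, for some $\varepsilon>0$ and along a subsequence, there is $x\to\infty$ with $x=o(\sqrt n)$ and $\rho_n(x)\ge1+4\varepsilon$.

Separating the cases in which the Poisson variable is $0$, $1$ or at least $2$ gives
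$$\frac{w_v}x\,\mathbb P\big(\kappa_v+\mathrm{Po}(w_vx)\ge k-1\big)\le2^k\Big(\frac{g_1(v)}x+g_2(v)\Big)+xw_v^3.\tag{18}$$
So, by (3) and (15), for a small constant $\theta>0$ the set $V=\{v\in U:w_v\ge\theta/x\}$ contributes at least $1+3\varepsilon$ to $\rho_n(x)$. Moreover $w(V)=O(x)$ and $|V|=O(x^2)$. The set $B=V\cup[k]$ has $d(B)=o(n)$, and its minimum degree tends to infinity.

Fix a small $\delta>0$. Reveal the pairs inside $B$ in turn using independent uniform variables $\xi_{uv}$, declaring $uv$ present when $\xi_{uv}$ is at most its conditional probability. By Lemma 10,
$$G[B]\subset G^+:=\{uv:\xi_{uv}\le2\pi_{uv}\}.$$
Call $v$ *bad* if $\deg_{G^+}v>\delta d_v$. Uniformly in $v\in B$,
$$\mathbb E\deg_{G^+}v\le2k+2w_vw(V)=o(d_v).$$
So whp no vertex of $[k]$ is bad, and the bad vertices of $V$ have total weight $o_p(x)$. By Lemma 10 again, $G$ contains every edge of
$$G^-:=\{uv:\xi_{uv}\le(1-3\delta)\pi_{uv}\}$$
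that has no bad end.

Let $P$ be the Poisson multigraph on $V$ with $\nu_v=(1-2\delta)w_v$. Since $\max_Vw_v\to0$, we may couple it so that its underlying simple graph lies in $G^-[V]$. Let $\kappa'_v$ count the $G^-$-neighbours of $v$ in $[k]$. For small $\delta$,
$$\varrho\big(x/(1-2\delta)\big)\ge(1-2\delta)^2(1-3\delta)^k(1+3\varepsilon)\ge1+2\varepsilon.$$

Deleting a fixed set $A$ with $w(A)\le\theta'x$ lowers this value by at most $\theta'$. Such a set has at most $\theta'x^2/\theta$ elements, out of $O(x^2)$. For a small constant $\theta'>0$, Lemma 11(b) and a union bound therefore show that whp $P-A$ has a nonempty core for *every* $A$ with $w(A)\le\theta'x$.

The vertices on loops or multiple edges of $P$ have expected total weight at most
$$\sum_{v\in V}w_v^3\Big(1+\sum_{u\in V}w_u^2\Big)=o(x).$$
Remove these vertices and the bad vertices. Whp what remains of $P$, together with its $G^-$-edges to $[k]$, is a subgraph of $G$. Apply Lemma 5 to this subgraph with $Z=[k]$. This removes at most $k^2$ further vertices, so the total weight removed is $o_p(x)$. Hence $\mathcal C$ is nonempty whp along the subsequence, a contradiction. ∎

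### 4.6 Proof of Corollary 4

Condition (4) gives $w_1\to0$. By dyadic summation, it also gives the following. For every $\varepsilon>0$ there is $\zeta>0$ such that, for large $n$,
$$\frac1x\sum_{w_v\ge1/x}w_v+x\sum_{w_v<1/x}w_v^3\le\varepsilon\qquad(1\le x\le\zeta\sqrt n).\tag{19}$$
Taking $x=1$ shows that $\sum w_v^3\to0$. Since $g_i(v)\le w_v^3$ for $i\le2$, condition (3) holds. By (18) and (19), $\rho=0$. So Theorem 3(ii) proves the claim for $G$.

In the configuration multigraph, the core has $o_p(n)$ edges by [10]. Let $1\le m\le M/4$ and $x=\sqrt{2m}$. Counting partial pairings shows that the core has exactly $m$ edges with probability at most
$$2^m\sum_{S,(i_v)}\prod_{v\in S}\frac{(w_vx)^{i_v}}{i_v!}=2^{-m}\sum_{S,(i_v)}\prod_{v\in S}\frac{(2w_vx)^{i_v}}{i_v!},$$
where $i_v\ge3$ and $\sum i_v=2m$. This tends to 0 for fixed $m$. If $2x\le\zeta\sqrt n$, then (19), applied at $2x$, bounds it by $2^{-m}e^{8\varepsilon m}$. Take $\varepsilon=1/16$ and apply dominated convergence. ∎
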